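\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\rai}{\ensuremath{(\cM_{\{\mathrm{rai}\}})}}
\newcommand{\FdB}{\ensuremath{(\cM_{\{\mathrm{FdB}\}})}}
\newcommand{\Com}{\ensuremath{(\cM_{\{\mathrm{C}^\omega\}})}}

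\begin{document}

\title{A complete characterization of stability for ultraholomorphic
classes defined by weight matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every weight matrix and every unbounded sector of the Riemann surface
of the logarithm, we determine whether the associated Roumieu
ultraholomorphic class is inverse-closed, holomorphically closed, or
closed under composition. This removes the auxiliary hypotheses from the
theorems of Jim\'enez-Garrido, Miguel-Cantero, Sanz and Schindl. In
sectors wider than a half-plane, a class containing a nonconstant function
is inverse-closed exactly when the log-convex regularization of the matrix
has almost increasing roots. The proof uses functions that imitate an
exponential far out along a boundary ray. For weight sequences and
Braun--Meise--Taylor weight functions the three properties always
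coincide. Inverse closedness is also characterized in the Beurling case.
\end{abstract}

\section{Introduction}

A class of functions defined by bounds on the derivatives is useful in
nonlinear problems only if it is preserved by division and substitution.
One would like to read these properties off from the bounds.

For ultradifferentiable Roumieu classes given by a log-convex sequence
$(M_j)$, the relevant condition goes back to Rudin~\cite{Rudin}: the roots
$(M_j/j!)^{1/j}$ should be almost increasing. Bruna~\cite{Bruna} treated
Beurling classes, and Fern\'andez and Galbis~\cite{FG} treated classes
given by weight functions. Rainer and Schindl~\cite{RS1,RS2} unified these
settings through weight matrices. Assuming derivation closedness, they also
related the root condition to a Fa\`a di Bruno condition and to stability
under composition.

Ultraholomorphic classes in an unbounded sector $S_\alpha$ of opening
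$\alpha\pi$ were considered by Siddiqi and Ider~\cite{SI} for one sequence
and $\alpha\le1$. The most general results known to us are those of
Jim\'enez-Garrido, Miguel-Cantero, Sanz and Schindl~\cite{JMSS}, for a
weight matrix $\cM=\{\M^{(p)}:p>0\}$. They characterize inverse and
holomorphic closedness for $\alpha\le1$. For $\alpha>1$ they do so under
the hypothesis
\begin{equation}\label{H}
\forall p\ \exists\,\alpha_p>\alpha:\quad
\bigl(j^{(1-\alpha_p)j}M^{(p)}_j\bigr)_j
\text{ is equivalent to a log-convex sequence.}
\end{equation}
For $\alpha\ge2$ this hypothesis already forces the roots to be almost
increasing, so in that range their theorem applies only to stable classes.
For composition and the Fa\`a di Bruno condition they assume in addition,
for every $\alpha$, derivation closedness and a lower bound of analytic
type, denoted by \Com.

In this paper: (1) we remove \eqref{H}, and characterize inverse and
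holomorphic closedness for all matrices and all openings
(Theorem~\ref{main}); (2) we remove derivation closedness from the whole
list of equivalences; (3) we characterize closedness under composition
without \Com\ (Theorem~\ref{comp}); and (4) we obtain the Beurling
counterpart of (1) (Theorem~\ref{beurling}). The answer in (1) is the same
for all $\alpha\ge1$, as long as the class does not reduce to the
constants. Closedness under composition is equivalent to inverse
closedness for sequences, for weight functions, and for all matrices when
$\alpha\ge2$. For each $\alpha<2$ there is a matrix for which it is
strictly weaker.

There are two new ingredients. The necessity proofs in~\cite{SI,JMSS} use
characteristic functions, based on the work of
Rodr\'iguez-Salinas~\cite{Salinas}, whose derivatives are extremal at the
vertex; \eqref{H} is needed to construct them. We work instead near
infinity on a boundary ray, where the sector looks like a half-plane. We
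show that each exponential $e^{-rw}$ is a limit of translates of functions
in the class, with a loss of at most a factor $2$ in the norm
(Theorem~\ref{packets}). A category argument, of a kind familiar in
symbolic calculus, then reduces the problem to the half-plane. The second
ingredient is a convexity estimate that replaces derivation closedness
(Proposition~\ref{raiFdB}).

Section~\ref{s2} deals with sequences and matrices, and Section~\ref{s3}
with the classes. Test functions and characteristic functions are
constructed in Section~\ref{s4}. The stability theorems are proved in
Section~\ref{s5} and specialized to weight functions in Section~\ref{s6}.
Section~\ref{s7} contains examples.

\section{Preliminaries on sequences and weight matrices}\label{s2}

Throughout, $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and $0^0=1$. We fix
$\alpha>0$ and put
\[
a:=\min\{\alpha,1\},\qquad\text{and}\qquad
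\gamma:=\alpha-1\ \text{ when }\alpha>1 .
\]

\subsection{Sequences and associated functions}

A \emph{sequence} $\M=(M_j)_{j\in\NN_0}$ has positive terms and $M_0=1$.
We write $\check M_j=M_j/j!$ and $m_j=M_{j+1}/M_j$, and likewise for other
letters. The relation $\M\preceq\M'$ means $\sup_{j\ge1}(M_j/M'_j)^{1/j}<\infty$,
and two sequences are \emph{equivalent} if it holds in both directions.
The \emph{associated function} is
\[
\omega_\M(t)=\sup_{j\in\NN_0}\log(t^j/M_j)\in[0,\infty],\qquad t\ge0 .
\]
It is nondecreasing and convex in $\log t$. It is finite everywhere if and
only if $M_j^{1/j}\to\infty$, and then it is continuous. Put
\begin{equation}\label{lcdef}
M^{\lc}_n=\inf\Bigl\{M_i^{\frac{k-n}{k-i}}M_k^{\frac{n-i}{k-i}}:\
0\le i\le n\le k,\ i<k\Bigr\}.
\end{equation}
If $\liminf M_j^{1/j}>0$, this is the largest log-convex minorant of $\M$,
and $\omega_{\M^{\lc}}=\omega_\M$. If $\B$ is log-convex, then $B_j^{1/j}$
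and $(B_j/B_1)^{1/(j-1)}$ are nondecreasing in $j$, and
\begin{equation}\label{omegab}
\exp\omega_\B(b_j)=b_j^{\,j}/B_j,\qquad j\in\NN_0 .
\end{equation}

\begin{definition}
A sequence $\M$ is \emph{$\alpha$-admissible} if
\[
\liminf_{j\to\infty}\bigl(j^{(1-\alpha)j}M_j\bigr)^{1/j}>0
\quad(\text{case }\alpha\le1),\qquad
\int_1^\infty\frac{\omega_\M(t)}{t^{1+1/\gamma}}\,dt<\infty
\quad(\text{case }\alpha>1).
\]
\end{definition}

Corollary~\ref{nontrivial} will show that this just says that the class of
$\M$ in $S_\alpha$ contains a nonconstant function. If $\M$ is log-convex
and $m_j\to\infty$, then $\omega_\M(t)=\sum_j\log^+(t/m_j)$. Integrating
term by term, we see that for $\alpha>1$ admissibility then amounts to
\begin{equation}\label{series}
\textstyle\sum_j m_j^{-1/\gamma}<\infty .
\end{equation}

\subsection{Weight matrices and their regularization}

A \emph{weight matrix} is a family $\cM=\{\M^{(p)}:p>0\}$ of sequences,
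called rows, with $\M^{(p)}\le\M^{(p')}$ termwise for $p\le p'$. If one
row is $\alpha$-admissible, so are all later ones. Replacing the earlier
rows by that row affects none of the Roumieu classes or conditions below.
So, once some row is admissible, we assume that all are.

As in~\cite{JMSS}, the regularized matrix $\cM^a=\{\LL^{(p)}:p>0\}$ is
defined by
\[
\B^{(p)}=\bigl((j^{(1-a)j}M^{(p)}_j)_j\bigr)^{\lc},\qquad
L^{(p)}_j=j^{(a-1)j}B^{(p)}_j\le M_j^{(p)} .
\]
Thus $\cM^1$ consists of the log-convex minorants of the rows. If the rows
are log-convex, then $\cM^a=\cM$. We set
\[
\mu^{(p)}_j=(\check L^{(p)}_j)^{1/j},\qquad j\in\NN,
\]
and omit the index $p$ when it is fixed. Since $j/e\le j!^{1/j}\le j$,
\begin{equation}\label{mu}
j^{a-2}B_j^{1/j}\le\mu_j\le e\,j^{a-2}B_j^{1/j},
\qquad\text{hence}\qquad
\mu_m\le4e\,\mu_n\ \text{ for }m\le n\le2m .
\end{equation}

A \emph{decomposition} of $n\in\NN$ is an ordered sum $n=j_1+\dots+j_k$
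with $k,j_i\in\NN$; there are $2^{n-1}$ of them. We use the following
conditions from~\cite{RS1}, the first two for $\cM^a$ and the third for
$\cM$.
\begin{itemize}
\item[] \rai\quad For every $p$ there are $p',C$ such that
$\mu^{(p)}_j\le C\mu^{(p')}_n$ for $1\le j\le n$.
\item[] \FdB\quad For every $p$ there are $p',C$ such that
$\check L^{(p)}_k\check L^{(p)}_{j_1}\cdots\check L^{(p)}_{j_k}
\le C^n\check L^{(p')}_n$ for all $n$ and all decompositions of $n$.
\item[] \Com\quad For some $p$, $\inf_{j\ge1}(\check M^{(p)}_j)^{1/j}>0$.
\end{itemize}
For a single sequence, viewed as a matrix with equal rows, the first two
are called (rai) and (FdB).

\begin{lemma}\label{elem}
\begin{itemize}
\item[(i)] \Com\ holds if and only if $\inf_j\mu^{(p)}_j>0$ for some $p$.
\item[(ii)] If $\check L^{(q)}_{j_1}\cdots\check L^{(q)}_{j_k}\le
C^n\check L^{(p)}_n$ for all $n$ and all decompositions of $n$, then
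$\mu^{(q)}_j\le4eC\mu^{(p)}_n$ for $1\le j\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) One direction follows from $\LL\le\M$. Conversely, if $M_j\ge c^jj!$,
then the log-convex sequence $(c^jj!\,j^{(1-a)j})_j$ is at most $\B$, so
$\mu_j\ge c$.

(ii) Take $k=\lfloor n/j\rfloor$ and the decomposition of $kj$ into $k$
equal parts. This gives $\mu_j^{(q)}\le C\mu^{(p)}_{kj}$. As
$kj\le n\le2kj$, \eqref{mu} applies.
\end{proof}

The implication from \rai\ to \FdB\ is proved in~\cite{RS1}, and used
in~\cite{JMSS}, under derivation closedness. We now dispense with that
assumption. The roots of order $j-1$ in the proof are those of a condition
of Komatsu~\cite{Komatsu}; the point is that they are controlled by roots
of order $2j$.

\begin{proposition}\label{raiFdB}
The matrix $\cM^a$ has \rai\ if and only if $\cM^a$ has \FdB\ and $\cM$
has \Com.
\end{proposition}

\begin{proof}
Assume \FdB\ and \Com. For large $p$ we have $\check L^{(p)}_k\ge c^k$
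with $0<c\le1$, so the factor $\check L^{(p)}_k$ can be dropped from \FdB.
Lemma~\ref{elem}(ii) gives \rai.

Now assume \rai. Fix $p$ and a corresponding $p'\ge p$. Taking $j=1$ shows
that $\inf_n\mu^{(p')}_n>0$, so \Com\ holds. For $j\ge2$ put
$\lambda_j=\check L_j^{1/(j-1)}$. Up to absolute constants, $\lambda_j$
equals $j^{a-2}B_j^{1/(j-1)}$. Writing $\lesssim$ for an inequality up to
a factor independent of $j$ and $n$, we claim that
\begin{equation}\label{lambda}
\lambda^{(p)}_j\lesssim\lambda^{(p')}_n,\qquad 2\le j\le n .
\end{equation}
If $n\le2j$, the monotonicity of $(B_j/B_1)^{1/(j-1)}$ gives
$\lambda^{(p)}_j\lesssim\lambda^{(p)}_n\le\lambda^{(p')}_n$.
Let $n>2j$. Log-convexity of $\B=\B^{(p)}$ at the indices $2\le j<2j$
gives $B_j\le B_2^{j/(2j-2)}B_{2j}^{(j-2)/(2j-2)}$. Hence
\[
B_j^{1/(j-1)}\lesssim\bigl(B_{2j}^{1/(2j)}\bigr)^{j(j-2)/(j-1)^2}
\lesssim B_{2j}^{1/(2j)},
\]
because the exponent lies in $[0,1]$ and $B_{2j}^{1/(2j)}\ge B_1$. By
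\eqref{mu} and \rai,
\[
\lambda^{(p)}_j\lesssim\mu^{(p)}_{2j}\lesssim\mu^{(p')}_n
\lesssim(\mu_n^{(p')})^{n/(n-1)}=\lambda^{(p')}_n ,
\]
where the last inequality uses $\inf_n\mu_n^{(p')}>0$. This proves
\eqref{lambda}.

Consequently there is $A\ge1$ with
$\check L^{(p)}_j\le A(A\lambda^{(p')}_n)^{j-1}$ for $n\ge2$ and
$1\le j\le n$. For a decomposition of $n\ge2$ we have
$(k-1)+\sum_i(j_i-1)=n-1$, and so
\[
\check L^{(p)}_k\check L^{(p)}_{j_1}\cdots\check L^{(p)}_{j_k}
\le A^{k+1}(A\lambda_n^{(p')})^{n-1}\le A^{2n}\check L^{(p')}_n .
\]
The case $n=1$ is covered by enlarging the constant.
\end{proof}

\section{Ultraholomorphic classes}\label{s3}

Let $S_\alpha=\{z:|\arg z|<\alpha\pi/2\}$, a sector of the Riemann surface
of the logarithm. For $f$ holomorphic in $S_\alpha$ put
\[
C_n(f)=\sup_{S_\alpha}|f^{(n)}|,\qquad
\|f\|_{\M,h}=\sup_{n\in\NN_0}\frac{C_n(f)}{h^nM_n},
\]
and let $\cA_{\M,h}(S_\alpha)$ be the Banach space where this norm is
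finite. The \emph{Roumieu} and \emph{Beurling} classes are
\[
\cA_{\{\cM\}}(S_\alpha)=\bigcup_{p,h>0}\cA_{\M^{(p)},h}(S_\alpha),\qquad
\cA_{(\cM)}(S_\alpha)=\bigcap_{p,h>0}\cA_{\M^{(p)},h}(S_\alpha).
\]
The second is a Fr\'echet space for the increasing norms
$\|\cdot\|_{\M^{(1/m)},1/m}$, $m\in\NN$. When all rows equal $\M$ we write
$\cA_{\{\M\}}(S_\alpha)$. A class is \emph{trivial} if it contains only
constants. For $f$ in any of these classes, $f^{(n)}$ has a limit
$f^{(n)}(0)$ at the vertex, since $f^{(n+1)}$ is bounded.

We need the following inequality of Gorny--Cartan type. Results
from~\cite{Salinas} are quoted through~\cite{JMSS}.

\begin{theorem}[{\cite[Thm.~23]{Salinas}, \cite[Thm.~5.6]{JMSS}}]\label{GC}
For $0<a\le1$ there is $\kappa\ge1$ such that, if $f$ is holomorphic in
$S_a$ and all its derivatives are bounded, then $D_n=n^{(1-a)n}C_n(f)$
satisfies
\[
D_n\le\kappa^{n+1}D_i^{\frac{k-n}{k-i}}D_k^{\frac{n-i}{k-i}},
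\qquad 0\le i<n<k .
\]
\end{theorem}

For $\alpha>1$ the sector $S_\alpha$ is a union of rotated copies of
$S_1$, so the inequality holds in $S_\alpha$ with $a=1$. In view of
\eqref{lcdef}, for every $\alpha$ and every admissible row,
$C_n(f)\le\kappa^{n+1}h^nL^{(p)}_n\|f\|_{\M^{(p)},h}$. Therefore
\begin{equation}\label{reg}
\cA_{\{\cM\}}(S_\alpha)=\cA_{\{\cM^a\}}(S_\alpha),\qquad
\cA_{(\cM)}(S_\alpha)=\cA_{(\cM^a)}(S_\alpha)
\end{equation}
when the rows are admissible; compare \cite[Thm.~5.7]{JMSS}.

Nontriviality in sectors is a classical subject, see~\cite{Salinas}
and~\cite{Korenblum}. We claim no novelty for the next statement, but prove
it in the form we need.

\begin{proposition}\label{necessary}
If $\cA_{\M,h}(S_\alpha)$ contains a nonconstant function $f$, then $\M$
is $\alpha$-admissible.
\end{proposition}

\begin{proof}
Let $\alpha\le1$. Theorem~\ref{GC} with $i=0$, $n=1$ and $k\to\infty$
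yields
\begin{equation}\label{C1}
0<C_1(f)\le\kappa^2C_0(f)\,h\,
\liminf_{k\to\infty}\bigl(k^{(1-\alpha)k}M_k\bigr)^{1/k}.
\end{equation}

Let $\alpha>1$. For $\xi\in S_\gamma$ with $\theta=\arg\xi$, choose
$0<\varepsilon<\min\{\pi/2,\gamma\pi/2-|\theta|\}$. Let $\Lambda$ be the
path that comes from infinity to $0$ along
$\arg z=-\theta-\pi/2-\varepsilon$ and leaves along
$\arg z=-\theta+\pi/2+\varepsilon$. Both rays lie in $S_\alpha$, and
$|e^{z\xi}|=e^{-|z\xi|\sin\varepsilon}$ on them. By Cauchy's theorem,
\[
\phi(\xi)=\frac1{2\pi i}\int_\Lambda e^{z\xi}f(z)\,dz
\]
does not depend on $\varepsilon$ and is holomorphic in $S_\gamma$.
Integrate by parts $n$ times. The terms at the vertex cancel, so
$|\xi^{n+1}\phi(\xi)|\le C_n(f)/(\pi\sin\varepsilon)$. Optimizing in $n$,
\begin{equation}\label{borel}
|\xi\phi(\xi)|\le\frac{\|f\|_{\M,h}}{\pi\sin\varepsilon}\,
e^{-\omega_\M(|\xi|/h)} .
\end{equation}
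For $w>0$, and $\Lambda$ corresponding to $\theta=0$, Fubini's theorem and
Cauchy's formula give
\[
\int_0^\infty e^{-w\xi}\xi\phi(\xi)\,d\xi
=\frac1{2\pi i}\int_\Lambda\frac{f(z)}{(z-w)^2}\,dz=-f'(w).
\]
Hence $\phi\not\equiv0$.

If $\xi=\zeta^\gamma$ with $\Re\zeta\ge1$, then
$\gamma\pi/2-|\theta|\ge\gamma\cos(\arg\zeta)\ge\gamma/|\zeta|$. So we may
take $\varepsilon=\min\{1,\gamma/2\}/|\zeta|$ in \eqref{borel}. The
function $\Phi(\zeta)=\zeta^{\gamma-1}\phi(\zeta^\gamma)$ then satisfies
$|\Phi(\zeta)|\le A\exp(-\omega_\M(|\zeta|^\gamma/h))$ on $\Re\zeta\ge1$.
It is bounded there and not identically zero, so
$\int_\RR\log|\Phi(1+iy)|\,(1+y^2)^{-1}dy>-\infty$
(see~\cite[Ch.~III]{Koosis}). Thus
$\int_1^\infty\omega_\M(y^\gamma/h)\,y^{-2}dy<\infty$, and the
substitution $t=y^\gamma/h$ finishes the proof.
\end{proof}

\section{Test functions and characteristic functions}\label{s4}

\subsection{Basic functions in narrow sectors}

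Put $E_1(z)=e^{-z}$ and, for $0<a<1$,
\[
E_a(z)=\sum_{j=0}^\infty\frac{(-z)^j}{\Gamma((2-a)(j+1)+2)} .
\]
By \cite[Thms.~5 and~20]{Salinas}, see \cite[Thm.~4.3]{JMSS}, we have
$|E_a^{(n)}(z)|\le2\,n!\,e^nn^{(a-2)n}$ for $z\in S_a$ and $n\in\NN_0$;
for $a=1$ this is clear. By Stirling's formula there is then $K\ge2$ with
\begin{equation}\label{E}
\sup_{S_a}|E_a^{(n)}|\le K^{n+1}n^{(a-1)n},\qquad
(-1)^nE_a^{(n)}(0)\ge K^{-n-1}n^{(a-1)n},\qquad n\in\NN_0 .
\end{equation}
In particular, for $\alpha\le1$ and an admissible row,
\begin{equation}\label{Enorm}
\|E_a(r\,\cdot)\|_{\M^{(p)},h}\le K\exp\omega_{\B^{(p)}}(Kr/h),
\qquad r,h>0 .
\end{equation}

\subsection{Approximate exponentials in wide sectors}

Let $\alpha>1$. For $T>0$ define
\[
\tau_T:S_1\to S_\alpha,\qquad\tau_T(w)=e^{-i\gamma\pi/2}(w-iT).
\]
We have $|\tau_T'|=1$. As $T\to\infty$, the point $\tau_T(w)$ moves to
infinity parallel to the boundary ray $\arg z=-\alpha\pi/2$.

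\begin{theorem}\label{packets}
Let $\alpha>1$, and let $\mathcal F$ be a nonempty, at most countable
family of pairs $(\M,h)$ with $\M$ $\alpha$-admissible and $h>0$. There
are functions $u_{r,T}$, $r,T>0$, which belong to $\cA_{\M,h}(S_\alpha)$
for every $(\M,h)\in\mathcal F$ and satisfy:
\begin{itemize}
\item[(i)] $\limsup_{T\to\infty}\|u_{r,T}\|_{\M,h}\le2\exp\omega_\M(r/h)$
for every $(\M,h)\in\mathcal F$;
\item[(ii)] $u_{r,T}(\tau_T(w))\to e^{-rw}$ as $T\to\infty$, locally
uniformly in $S_1$;
\item[(iii)] for fixed $r,T$ and $w\in S_1$, $u_{r,T}(\tau_{T'}(w))\to0$
as $T'\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: a decaying factor without zeros.}
List the functions $t\mapsto\omega_\M(t/h)$, $(\M,h)\in\mathcal F$, as
$\omega_1,\omega_2,\dots$ Choose constants $c_m$ with
$\int_1^\infty(\omega_m(t)-c_m)^+t^{-1-1/\gamma}dt\le2^{-m}$, and put
$\sigma=\sum_m(\omega_m-c_m)^+$. Then $\sigma$ is nondecreasing,
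$\omega_m\le\sigma+c_m$, and
$\int_\RR\sigma(|y|^\gamma)(1+y^2)^{-1}dy<\infty$.

Let $H$ be holomorphic in $\Re\zeta>0$, with real part the Poisson integral
of the boundary function $iy\mapsto2\sigma(|y|^\gamma)$. The set
$\{iy:|y|\ge|\zeta|\}$ has harmonic measure $1/2$ at $\zeta$, so
$\Re H(\zeta)\ge\sigma(|\zeta|^\gamma)$. Define
$\phi_0(\xi)=\exp(-H(1+\xi^{1/\gamma}))$. This function is holomorphic in
a neighbourhood of the closed sector
$\Sigma=\{\xi:|\arg\xi|\le\gamma\pi/2\}$, which does not include the
vertex. Since $|1+\xi^{1/\gamma}|\ge|\xi|^{1/\gamma}$ on $\Sigma$,
\[
0<|\phi_0(\xi)|\le e^{-\sigma(|\xi|)},\qquad\xi\in\Sigma .
\]

\emph{Step 2: definition.}
Put $\xi_0=re^{i\gamma\pi/2}$, $\delta=1/(rT)$ and
\[
\psi(\xi)=\frac{\delta}{(\delta+i\log(\xi/\xi_0))^2}.
\]
For $\xi=re^{s+i\theta}\in\Sigma$ and $d=\gamma\pi/2-\theta\ge0$ we have
$\psi(\xi)=\delta/(\delta+d+is)^2$. Given $z\in S_\alpha$, choose $\theta$
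with $|\theta|\le\gamma\pi/2$ and $|\arg z+\theta|<\pi/2$, and set
\begin{equation}\label{udef}
u_{r,T}(z)=\frac{e^{1-irT}}{2\pi}\int_0^{\infty e^{i\theta}}
e^{-z\xi}\,\frac{\phi_0(\xi)}{\phi_0(\xi_0)}\,\psi(\xi)\,\frac{d\xi}{\xi}.
\end{equation}
The integral converges absolutely. Between two allowed rays, the arc
$|\xi|=re^s$ contributes $O(s^{-2})$ as $s\to\pm\infty$. So the value does
not depend on $\theta$, and $u_{r,T}$ is holomorphic in $S_\alpha$.

\emph{Step 3: the norm.}
Fix $(\M,h)\in\mathcal F$ and $r$. The function
$G(\xi)=e^{\omega_\M(|\xi|/h)}|\phi_0(\xi)/\phi_0(\xi_0)|$ is bounded and
continuous on $\Sigma$, and it does not depend on $T$. Differentiate
\eqref{udef} and use $|\xi|^n\le h^nM_ne^{\omega_\M(|\xi|/h)}$ to get
\[
\|u_{r,T}\|_{\M,h}\le\frac e{2\pi}\sup_{|\theta|\le\gamma\pi/2}
\int_\RR G(re^{s+i\theta})\,\frac{\delta\,ds}{(\delta+d)^2+s^2}.
\]
The kernel has integral at most $\pi$, so the norm is finite. Given
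$\eta>0$, choose $\rho>0$ with $G\le G(\xi_0)+\eta$ where
$d^2+s^2<\rho^2$. Elsewhere the kernel is at most $2\delta/(\rho^2+s^2)$.
Thus
\[
\|u_{r,T}\|_{\M,h}\le\frac e2\bigl(G(\xi_0)+\eta\bigr)
+\frac{e\delta}{\rho}\sup_\Sigma G .
\]
As $G(\xi_0)=\exp\omega_\M(r/h)$ and $\delta\to0$, (i) follows.

\emph{Step 4: the limits.}
For $z=\tau_{T'}(w)$ we may take $\theta=\gamma\pi/2$, and then
$z\xi=(w-iT')|\xi|$. So \eqref{udef} has the form
$\int_0^\infty e^{iT't}k(t)\,dt$ with $k\in L^1$ independent of $T'$, and
(iii) is the Riemann--Lebesgue lemma. For $T'=T$, the substitution
$|\xi|=re^{\delta v}$ gives
\[
u_{r,T}(\tau_T(w))=\frac e{2\pi}\int_\RR
\exp\Bigl(-rwe^{\delta v}+i\,\frac{e^{\delta v}-1}{\delta}\Bigr)
\frac{\phi_0(\xi_0e^{\delta v})}{\phi_0(\xi_0)}\,\frac{dv}{(1+iv)^2}.
\]
The integrand is bounded by $|\phi_0(\xi_0)|^{-1}(1+v^2)^{-1}$. By
dominated convergence the limit as $\delta\to0$ is
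\[
\frac e{2\pi}\,e^{-rw}\int_\RR\frac{e^{iv}}{(1+iv)^2}\,dv=e^{-rw},
\]
since the last integral equals $2\pi/e$ by the residue theorem. The
functions are uniformly bounded in $S_1$, so Vitali's theorem gives (ii).
\end{proof}

\subsection{Nontriviality and characteristic functions}

\begin{corollary}\label{nontrivial}
The class $\cA_{\{\cM\}}(S_\alpha)$ is nontrivial if and only if some row
is $\alpha$-admissible. For $\alpha>1$, the class $\cA_{(\cM)}(S_\alpha)$
is nontrivial if and only if all rows are $\alpha$-admissible. For
$\alpha\le1$, it is nontrivial if and only if
$(j^{(1-\alpha)j}M_j^{(p)})^{1/j}\to\infty$ for all $p$, and it then
contains $E_a(r\,\cdot)$ for all $r>0$.
\end{corollary}

\begin{proof}
Necessity follows from Proposition~\ref{necessary}; in the last case let
$h\to0$ in \eqref{C1}. For sufficiency use \eqref{Enorm} if $\alpha\le1$.
If $\alpha>1$, use the functions $u_{1,T}$, which are nonconstant for large
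$T$ by Theorem~\ref{packets}(ii).
\end{proof}

A function in $\cA_{\{\M\}}(S_\alpha)$ is \emph{characteristic} if it lies
in no strictly smaller class $\cA_{\{\M'\}}(S_\alpha)$. For $\alpha>1$ such
functions are obtained in \cite[Thm.~4.9]{JMSS} under \eqref{H}. In fact
they always exist.

\begin{corollary}
Let $\alpha>1$ and let $\M$ be $\alpha$-admissible. There is
$f\in\cA_{\{\M\}}(S_\alpha)$ with $C_n(f)\ge13^{-n}M_n^{\lc}/4$ for all
$n$. Hence $f$ is characteristic, and
$\cA_{\{\M\}}(S_\alpha)\subseteq\cA_{\{\M'\}}(S_\alpha)$ if and only if
$\M^{\lc}\preceq\M'$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{packets} to the pair $(\B,1)$, where $\B=\M^{\lc}$.
Put $v_n=B_nb_n^{-n}u_{b_n,T_n}$ and $z_n=\tau_{T_n}(1/(2b_n))$. By (i),
(ii) and \eqref{omegab}, for $T_n$ large we have $\|v_n\|_{\B,1}\le3$ and
$|v_n^{(n)}(z_n)|\ge B_n/2$. Choose signs $\epsilon_n=\pm1$ inductively so
that
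\[
\Bigl|\sum_{m\le n}\epsilon_m13^{-m}v_m^{(n)}(z_n)\Bigr|\ge13^{-n}B_n/2 ,
\]
and let $f=\sum_{m\ge0}\epsilon_m13^{-m}v_m$. The terms with $m>n$
contribute at most $13^{-n}B_n/4$ to $f^{(n)}(z_n)$. This proves the lower
bound, and the other assertions follow from it and \eqref{reg}.
\end{proof}

\section{Stability properties for classes defined by weight matrices}\label{s5}

For an open set $U\subseteq\CC$, let $\cH_{\{\cM\}}(U)$ consist of the
holomorphic functions $g$ on $U$ such that, for each compact $Q\subset U$,
there are $p,A,h$ with $\sup_Q|g^{(k)}|\le Ah^kM_k^{(p)}$ for all $k$. We
adopt the definitions of~\cite{JMSS}.

\begin{definition}
A class $\cA$ of bounded holomorphic functions on $S_\alpha$ is
\emph{inverse-closed} if $1/f\in\cA$ whenever $f\in\cA$ and $\inf|f|>0$.
It is \emph{holomorphically closed} if $g\circ f\in\cA$ whenever $f\in\cA$
and $g$ is holomorphic in an open set $U\supset\overline{f(S_\alpha)}$.
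The class $\cA_{\{\cM\}}(S_\alpha)$ is \emph{closed under composition} if
the latter holds for all $g\in\cH_{\{\cM\}}(U)$.
\end{definition}

A trivial class has all these properties. We use Fa\`a di Bruno's formula
in the form
\begin{equation}\label{faa}
\frac{(g\circ f)^{(n)}}{n!}=\sum_{n=j_1+\dots+j_k}
\frac{g^{(k)}\circ f}{k!}\prod_{i=1}^k\frac{f^{(j_i)}}{j_i!},
\qquad n\in\NN,
\end{equation}
where the sum runs over all decompositions of $n$.

The necessary conditions for stability come from the next proposition. The
function $F$ in its proof is a truncation of the characteristic transform
of~\cite{Salinas} and \cite[Sect.~4.2]{JMSS}. The use of alternating signs
at the vertex follows~\cite{SI,JMSS}.

\begin{proposition}\label{key}
Let all rows of $\cM$ be $\alpha$-admissible, and let $X$ be either
\begin{itemize}
\item[(R)] the Banach space $\cA_{\M^{(p)},1}(S_\alpha)$ for some $p$, or
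\item[(B)] the Fr\'echet space $\cA_{(\cM)}(S_\alpha)$, assumed nontrivial.
\end{itemize}
Let $g(w)=\sum_kg_kw^k$ be holomorphic in $|w|<1$, with $g_k\ge0$, and let
$(p_\nu)_{\nu\in\NN}$ be positive numbers. Suppose that for every $f\in X$
with $C_0(f)<1$ there is $\nu\in\NN$ such that
\begin{equation}\label{bound}
C_n(g\circ f)\le\nu^{n+1}L_n^{(p_\nu)},\qquad n\in\NN_0 .
\end{equation}
Then there are $\nu$, $q$ and $C$, with $q=p$ in case \textup{(R)}, such
that for all $n$ and all decompositions of $n$,
\[
g_k\,\check L^{(q)}_{j_1}\cdots\check L^{(q)}_{j_k}
\le C^n\check L_n^{(p_\nu)} .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a uniform bound.} Consider the closed convex cone
\[
Y=\begin{cases}
\{f\in X:\ (-1)^nf^{(n)}(0)\ge0\text{ for all }n\in\NN_0\},&\alpha\le1,\\[2pt]
\{f\in X:\ \lim_{T\to\infty}f(\tau_T(w))=0\text{ for all }w\in S_1\},&\alpha>1.
\end{cases}
\]
The set $Y'=\{f\in Y:C_0(f)<1\}$ is nonempty and open in $Y$, so it is a
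Baire space. It is the union of the sets $Y_\nu$ of those $f\in Y'$ that
satisfy \eqref{bound}. Each $Y_\nu$ is closed in $Y'$, because convergence
in $Y'$ implies locally uniform convergence of $g\circ f$ and of its
derivatives. So some $Y_\nu$ has an interior point $f_0$. Hence there are
one of the defining norms $\|\cdot\|=\|\cdot\|_{\M^{(q)},h}$ of $X$ and
$0<\varepsilon<1-C_0(f_0)$ such that
\begin{equation}\label{ball}
u\in Y,\ \|u\|<\varepsilon\quad\Longrightarrow\quad f_0+u\in Y_\nu .
\end{equation}

\emph{Step 2: a test function.} Write $\B=\B^{(q)}$ and $\LL=\LL^{(q)}$.
Fix $n\in\NN$ and, with $K$ as in \eqref{E}, put
\[
F(w)=\sum_{l=1}^nc_lE_a(r_lw),\qquad r_l=\frac{hb_l}{K},\qquad
c_l=\frac{\varepsilon}{2K}\,\frac{B_l}{2^l\,b_l^{\,l}} .
\]
By \eqref{omegab},
\begin{equation}\label{small}
K\sum_{l=1}^nc_l\exp\omega_\B(b_l)\le\varepsilon/2 .
\end{equation}
By \eqref{E}, all terms of $(-1)^jF^{(j)}(0)$ are positive. Keeping the
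one with $l=j$, we get
\begin{equation}\label{large}
(-1)^jF^{(j)}(0)\ge\eta^jL_j\quad(1\le j\le n),\qquad
\eta:=\frac{\varepsilon h}{4K^4}.
\end{equation}
Note that $\eta$ does not depend on $n$.

\emph{Step 3: a bound at the vertex.} If $\alpha\le1$, then
\eqref{Enorm} and \eqref{small} give $\|F\|\le\varepsilon/2$. Also
$F\in Y$, where in case (B) we use Corollary~\ref{nontrivial}. Put
$f=f_0+F$. By \eqref{ball},
\begin{equation}\label{vertex}
|(g\circ f)^{(n)}(0)|\le\nu^{n+1}L_n^{(p_\nu)} .
\end{equation}

If $\alpha>1$, apply Theorem~\ref{packets} to the pairs that define the
norms of $X$, and put $u_T=\sum_{l=1}^nc_lu_{r_l,T}$. By (iii), $u_T\in Y$.
Here $\omega_{\M^{(q)}}=\omega_\B$, $r_l/h\le b_l$ and $K\ge2$. So (i) and
\eqref{small} give $\|u_T\|<\varepsilon$ for large $T$, and then
$f_0+u_T\in Y_\nu$. The functions $(f_0+u_T)\circ\tau_T$ are bounded in
modulus by $C_0(f_0)+\varepsilon<1$. By (ii) and the definition of $Y$
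they converge to $F$ pointwise, hence locally uniformly, in $S_1$. Since
$|\tau_T'|=1$, the bound \eqref{bound} passes to the limit:
\[
\sup_{S_1}|(g\circ F)^{(n)}|\le\nu^{n+1}L^{(p_\nu)}_n .
\]
Thus \eqref{vertex} holds in this case with $f=F$.

\emph{Step 4: conclusion.} In both cases $0\le f(0)<1$, so
$g^{(k)}(f(0))/k!\ge g_k$. Moreover $(-1)^jf^{(j)}(0)\ge\eta^jL_j$ for
$1\le j\le n$, by \eqref{large}. After multiplication by $(-1)^n$, all
terms of \eqref{faa} at $0$ are therefore nonnegative. Comparing a single
term with \eqref{vertex} gives
$g_k\eta^n\check L_{j_1}\cdots\check L_{j_k}\le
\nu^{n+1}\check L_n^{(p_\nu)}$. Take $C=\nu^2/\eta$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\alpha>0$, $a=\min\{\alpha,1\}$, and let $\cM$ be any weight matrix.
If no row is $\alpha$-admissible, then $\cA_{\{\cM\}}(S_\alpha)=\CC$.
Otherwise the following are equivalent:
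\begin{itemize}
\item[(a)] $\cM^a$ has \rai.
\item[(b)] $\cA_{\{\cM\}}(S_\alpha)$ is holomorphically closed.
\item[(c)] $\cA_{\{\cM\}}(S_\alpha)$ is inverse-closed.
\item[(d)] $\cA_{\{\cM\}}(S_\alpha)$ is closed under composition, and
$\cM$ has \Com.
\item[(e)] $\cM^a$ has \FdB, and $\cM$ has \Com.
\end{itemize}
For $\alpha\ge2$, condition \Com\ can be omitted from \textup{(d)} and
\textup{(e)}.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{necessary}.

(a)$\Rightarrow$(b). Let $f$ be in the class and $g$ holomorphic near the
compact set $\overline{f(S_\alpha)}$. On this set
$|g^{(k)}|/k!\le R^{k+1}$ for some $R\ge1$. By \eqref{reg} there are $p$
and $A$ with $C_j(f)/j!\le(A\mu_j^{(p)})^j$ for $j\ge1$. By (a), this is
at most $(AC\mu_n^{(p')})^j$ for $j\le n$. Formula \eqref{faa} gives
$C_n(g\circ f)\le R(2RAC)^nL_n^{(p')}$.

(b)$\Rightarrow$(c). Take $g(w)=1/w$.

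(c)$\Rightarrow$(a). Fix $p$. By (c) and \eqref{reg},
Proposition~\ref{key}(R) applies with $g(w)=1/(1-w)$ and $p_\nu=\nu$.
Since all $g_k=1$, Lemma~\ref{elem}(ii) gives (a).

(a)$\Leftrightarrow$(e) is Proposition~\ref{raiFdB}.

(b)$\Leftrightarrow$(d). Under \Com, Cauchy's estimates show that
$\cH_{\{\cM\}}(U)$ contains all holomorphic functions on $U$, so the two
closedness properties coincide. And (b) implies \Com, through (e).

Finally let $\alpha\ge2$, so $\gamma\ge1$, and let $\M$ be an admissible
row. From
\[
\gamma\,\omega_\M(t)\,t^{-1/\gamma}\le
\int_t^\infty\omega_\M(s)s^{-1-1/\gamma}\,ds
\]
we get $\omega_\M(t)\le At$ for $t\ge1$. Hence
$M_j\ge j^je^{-\omega_\M(j)}\ge e^{-Aj}j!$, which is \Com.
\end{proof}

\begin{remark}
For $\alpha\le1$, the equivalence of (a), (b) and (c) is
\cite[Thm.~5.8, Rem.~5.9]{JMSS}; what is new there is that (d) and (e)
require no derivation closedness. For $\alpha>1$, hypothesis \eqref{H}
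implies that every row is admissible and equivalent to its log-convex
minorant. So Theorem~\ref{main} contains \cite[Thm.~5.12]{JMSS}.
\end{remark}

Without \Com, the outer function in a composition is constrained both by
$\cM$ and by Cauchy's estimates. The sequence that records this is
\[
\underline M^{(p)}_k:=\min_{0\le m\le k}\check M^{(p)}_m\le1 .
\]

\begin{theorem}\label{comp}
Let $\alpha>0$ and let $\cA_{\{\cM\}}(S_\alpha)$ be nontrivial. This class
is closed under composition if and only if for every $p$ there are $p'$
and $C$ such that, for all $n$ and all decompositions of $n$,
\begin{equation}\label{star}
\underline M^{(p)}_k\,\check L^{(p)}_{j_1}\cdots\check L^{(p)}_{j_k}
\le C^n\check L^{(p')}_n .
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{star}. Let $f$ be in the class, and let
$g\in\cH_{\{\cM\}}(U)$ with $Q=\overline{f(S_\alpha)}\subset U$. Choose
$\rho>0$ so that the closed $\rho$-neighbourhood $Q'$ of $Q$ lies in $U$.
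For suitable $p,A,h$ we have $\sup_{Q'}|g^{(m)}|\le Ah^mM_m^{(p)}$ for
$m\ge0$, and $C_j(f)\le A^jL_j^{(p)}$ for $j\ge1$. Cauchy's estimates for
$g^{(m)}$ give, on $Q$ and for $m\le k$,
\[
\frac{|g^{(k)}|}{k!}\le\frac{(k-m)!\,m!}{k!}\,\rho^{m-k}Ah^m\check M_m^{(p)}
\le AR^k\check M^{(p)}_m,\qquad R=\max\{1,h,1/\rho\}.
\]
Hence $|g^{(k)}|/k!\le AR^k\underline M_k^{(p)}$ on $Q$. By \eqref{faa}
and \eqref{star}, $C_n(g\circ f)\le A(2RAC)^nL^{(p')}_n$.

Conversely, fix $p$ and put $g(w)=\sum_k\underline M^{(p)}_kw^k$. For
$|w|\le r<1$,
\[
\frac{|g^{(m)}(w)|}{m!}\le\sum_{k\ge m}\binom km\underline M_k^{(p)}r^{k-m}
\le\frac{\check M_m^{(p)}}{(1-r)^{m+1}} .
\]
So $g\in\cH_{\{\cM\}}(\{|w|<1\})$. If the class is closed under
composition, Proposition~\ref{key}(R) with $p_\nu=\nu$ gives
\eqref{star}.
\end{proof}

For the matrices that occur most often, \Com\ follows from either of the
two conditions of Fa\`a di Bruno type.

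\begin{lemma}\label{auto}
Suppose there is $p$ such that for every $p'$ there are $d\in\NN$ and
$D>0$ with $\mu_n^{(p')}\le D\mu^{(p)}_{dn}$ for all $n$. If $\cM^a$ has
\FdB, or if the condition of Theorem~\ref{comp} holds, then $\cM$ has \Com.
\end{lemma}

\begin{proof}
Write $\mu_n=\mu_n^{(p)}$ and $\beta_n=\min\{1,\mu_1,\dots,\mu_n\}$. Both
$\check L^{(p)}_k$ and $\underline M^{(p)}_k$ are at least $\beta_k^k$. So
either condition, with $j_1=\dots=j_k=2$, gives
$\mu_{2k}^{(p')}\ge c_1\beta_k^{1/2}$ for some $p'$ and $c_1>0$. Hence
$\mu_{2dk}\ge(c_1/D)\beta_k^{1/2}$. For $n\ge2d$ take
$k=\lfloor n/(2d)\rfloor$. By \eqref{mu}, $\mu_n\ge c\beta_n^{1/2}$ with
$c>0$ independent of $n$. After decreasing $c$, we may assume that
$c\le1$ and that this holds for all $n\ge1$. Since $(\beta_n)$ is
nonincreasing, it follows that $\beta_n\ge c\beta_n^{1/2}$. Thus
$\beta_n\ge c^2$, and Lemma~\ref{elem}(i) applies.
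\end{proof}

\begin{corollary}\label{seq}
Let $\alpha>0$, let $\M$ be any sequence with $\cA_{\{\M\}}(S_\alpha)$
nontrivial, and let $\LL$ be its regularization, so that $\LL=\M^{\lc}$ if
$\alpha\ge1$. The following are equivalent: $\LL$ has \textup{(rai)};
$\LL$ has \textup{(FdB)}; the class is holomorphically closed; it is
inverse-closed; it is closed under composition.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{main} and~\ref{comp} with Lemma~\ref{auto}, where
$d=D=1$.
\end{proof}

Proposition~\ref{key} also decides inverse closedness for Beurling
classes. We do not address their closedness under composition.

\begin{theorem}\label{beurling}
Let $\alpha>0$ and let $\cA_{(\cM)}(S_\alpha)$ be nontrivial. The
following are equivalent:
\begin{itemize}
\item[(a)] For every $p$ we have $\mu^{(p)}_n\to\infty$, and there are
$q,C$ with $\mu_j^{(q)}\le C\mu_n^{(p)}$ for $1\le j\le n$.
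\item[(b)] $\cA_{(\cM)}(S_\alpha)$ is holomorphically closed.
\item[(c)] $\cA_{(\cM)}(S_\alpha)$ is inverse-closed.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $f$, $g$ and $R$ be as in the proof of
Theorem~\ref{main}. Fix $p$, take $q,C$ from (a), and let $\varepsilon>0$.
By \eqref{reg} there is $j_0$ with
$RC_j(f)/j!\le(\varepsilon\mu_j^{(q)})^j$ for $j>j_0$. Since
$\mu_n^{(p)}\to\infty$, for large $n$ we have
$RC_j(f)/j!\le(\varepsilon C\mu_n^{(p)})^j$ for all $1\le j\le n$. By
\eqref{faa}, every derivative of $g\circ f$ is bounded, and
$C_n(g\circ f)\le R(2\varepsilon C)^nL_n^{(p)}$ for large $n$. As $p$ and
$\varepsilon$ are arbitrary, $g\circ f$ is in the class.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Fix $p$. Proposition~\ref{key}(B) with
$g(w)=1/(1-w)$ and $p_\nu=p$, followed by Lemma~\ref{elem}(ii), provides
$q$ and $C$. Suppose that $\mu_n^{(p)}\not\to\infty$. Then
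$(\mu_j^{(q)})_j$ is bounded. By \eqref{reg}, the germ at $z=1$ of each
member $f$ of the class then extends to an entire function $\tilde f$.
Take $f$ nonconstant. By Liouville's theorem, $\tilde f$ takes a value
$\lambda$ with $|\lambda|>C_0(f)$. Then $1/(\lambda-f)$ is in the class by
(c), but its germ at $1$ has no entire extension. This is a contradiction.
\end{proof}

\section{The weight function case}\label{s6}

Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and zero
on $[0,1]$. Assume that $\omega(e^y)$ is convex in $y$, and that
$\log t=o(\omega(t))$ and $\omega(2t)=O(\omega(t))$ as $t\to\infty$. This
is the set $\mathcal W$ of~\cite{JMSS}. Put
\[
\varphi^*(x)=\sup_{y\ge0}\bigl(xy-\omega(e^y)\bigr),\qquad
W_j^{(\ell)}=\exp\bigl(\varphi^*(\ell j)/\ell\bigr),\qquad
\cM_\omega=\{\W^{(\ell)}:\ell>0\}.
\]
The class $\cA_{\{\omega\}}(S_\alpha)$ equals
$\cA_{\{\cM_\omega\}}(S_\alpha)$. We use the following known facts, see
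\cite[Sect.~5]{RS1} and \cite[Sect.~2.6, Lemma~6.1]{JMSS}. The rows
$\W^{(\ell)}$ are log-convex, with $(W_j^{(\ell)})^{1/j}\to\infty$. Each of
$\omega$ and $\omega_{\W^{(\ell)}}$ is $O$ of the other at infinity.
Finally, $\cM_\omega$ has \rai\ if and only if
\begin{equation}\tag{$\alpha_0$}
\exists\,C,t_0\ \ \forall\lambda\ge1\ \ \forall t\ge t_0:\qquad
\omega(\lambda t)\le C\lambda\,\omega(t).
\end{equation}

\begin{theorem}
Let $\omega\in\mathcal W$ and $\alpha>0$. If $\alpha>1$ and
$\int_1^\infty\omega(t)\,t^{-\alpha/(\alpha-1)}dt=\infty$, then
$\cA_{\{\omega\}}(S_\alpha)=\CC$. In all other cases the class is
nontrivial and the following are equivalent:
\begin{itemize}
\item[(a)] $\omega$ satisfies $(\alpha_0)$.
\item[(b)] $\cA_{\{\omega\}}(S_\alpha)$ is holomorphically closed.
\item[(c)] $\cA_{\{\omega\}}(S_\alpha)$ is inverse-closed.
\item[(d)] $\cA_{\{\omega\}}(S_\alpha)$ is closed under composition.
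\item[(e)] $\cM_\omega$ has \FdB.
\end{itemize}
\end{theorem}

\begin{proof}
By the facts above, no row is admissible in the first case, all rows are
admissible in the others, and $(\cM_\omega)^a=\cM_\omega$. For $d\in\NN$
we have $W_n^{(d)}=(W^{(1)}_{dn})^{1/d}$, and so
$\mu_n^{(d)}\le ed\,\mu^{(1)}_{dn}$. Hence Lemma~\ref{auto} applies with
$p=1$. The result follows from Corollary~\ref{nontrivial} and
Theorems~\ref{main} and~\ref{comp}.
\end{proof}

In \cite[Thms.~6.2 and~6.5]{JMSS}, statements (d) and (e) are included
only when $\omega(t)=O(t)$. For $\alpha>1$ it is also assumed there that,
for some $s>\alpha-1$, the function $\omega(t^s)$ is $o(t)$ and satisfies
$(\alpha_0)$.

\section{Examples}\label{s7}

\subsection{Classes at the critical Gevrey order}

Let $\alpha>1$, $\beta\ge0$, and define $\M$ by
$m_j=(j+1)^{\alpha-1}\log^\beta(j+e)$. Then $M_j^{1/j}$ is comparable to
$j^{\alpha-1}\log^\beta(j+e)$, so \eqref{H} fails. By \eqref{series}, the
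class $\cA_{\{\M\}}(S_\alpha)$ is nontrivial exactly when
$\beta>\alpha-1$. In that case Corollary~\ref{seq} shows that it has all
three stability properties if $\alpha\ge2$, and none of them if
$\alpha<2$.

\subsection{A sequence that is unstable in every sector}

Let $n_0=2$ and $n_{k+1}=n_k^3$. Put $m_0=m_1=1$, and $m_j=e^{n_k}$ for
$n_k\le j<n_{k+1}$. The sequence $\M$ is log-convex and
$m_j\ge\exp(j^{1/3})$ for $j\ge2$, so it is $\alpha$-admissible for every
$\alpha$. For $n=n_k$ we have $M_{n^2}\ge e^{n(n^2-n)}$ and
$M_{n^3}\le e^{n^4}$. Hence
\[
\mu_{n^2}\ge e^{n-1}/n^2,\qquad\mu_{n^3}\le e^{n+1}/n^3,
\]
and (rai) fails. Therefore $\cA_{\{\M\}}(S_\alpha)$ has none of the three
stability properties, however large $\alpha$ is.

\subsection{Composition without inversion}

We show that \Com\ cannot be omitted from (d) or (e) in Theorem~\ref{main}
for any $\alpha<2$. Let $\Psi_p$, $p\in\NN$, be the $p$-th iterate of
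$e^x-1$, and put
\[
M_j^{(p)}=(1+\Psi_p)^{(j)}(0),\qquad
\M^{(p)}=\M^{(\lceil p\rceil)}\ \text{ for real }p>0 .
\]
The identity $1+\Psi_{p+1}=\exp\Psi_p$ shows that the rows increase with
$p$. By induction it also gives $1+\Psi_p(x)=\sum_{k\ge0}c_{p,k}e^{kx}$
with $c_{p,k}\ge0$. So $M^{(p)}_j=\sum_kc_{p,k}k^j$ is log-convex in $j$,
and $\cM^a=\cM$.

We have $c_{2,k}=1/(e\,k!)$, whence $M_j^{(2)}\ge k^j/(e\,k!)$ for all $k$.
Taking $k=\lceil t\rceil$ gives $\omega_{\M^{(2)}}(t)=O(t\log t)$. Thus the
class is nontrivial for every $\alpha<2$.

Applying \eqref{faa} at $0$ to $\Psi_{2p}=\Psi_p\circ\Psi_p$, we find
\[
\check M_k^{(p)}\check M_{j_1}^{(p)}\cdots\check M^{(p)}_{j_k}
\le\check M_n^{(2p)}
\]
for every decomposition of $n$. So \FdB\ and \eqref{star} hold, and
$\cA_{\{\cM\}}(S_\alpha)$ is closed under composition. On the other hand,
each $\Psi_p$ is entire, so \Com\ fails. By Theorem~\ref{main}, the class
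is not inverse-closed.

\end{document}
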